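\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\G{\Gamma}
\def\D{\Delta}
\def\E{\mathsf{E}}
\def\T{\mathsf{T}}
\def\eps{\varepsilon}

\title{On sums of products and Waring's problem for multiplicative subgroups of medium size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We prove that for arbitrary sets $A,B\subseteq \F_p$ with $|A||B|\ge Cp\log p$ every residue is a sum of six products $ab$, $a\in A$, $b\in B$, instead of the eight given by Glibichuk's method. For multiplicative subgroups we show that any five cosets cover $\F_p^*$ by their sum if $|\G|\ge C(p\log p)^{1/2}$, and any four do so if $|\G|\ge C(p\log p)^{5/9}$. We also show that Shkredov's bounds for a single sum over a subgroup and for a single Heilbronn sum hold for the whole sixth moment over the cosets.
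}

\section{Introduction}

Let $p$ be an odd prime. For $A,B\subseteq\F_p$ write $AB$ for the set of products, and $kA$ for the set of sums of $k$ elements of $A$. It is conjectured that $2\G\supseteq\F_p^*$ for every multiplicative subgroup $\G$ with $|\G|>p^{1/2+\eps}$, when $p$ is large. Shkredov \cite{Sh} asked how few summands can be proved to suffice at this size.

The first answer did not use the group structure. Glibichuk \cite{G} and Glibichuk and Rudnev \cite{GR} proved that $8AB=\F_p$ whenever $|A||B|\ge 2p$. For larger sets fewer summands are needed: by \cite{HI}, one has $kAA\supseteq \F_p^*$ if $|A|>p^{1/2+1/(2k)}$. Our first result replaces eight by six, at the cost of a logarithm.

\begin{theorem}\label{t:products}
Let $A,B\subseteq\F_p$ and $|A|,|B|\ge2$. Then
\begin{equation}\label{f:3AB}
|3AB|\gg\min\Big\{p,\frac{|A||B|}{\log p}\Big\}
\qquad\mbox{and}\qquad
|\F_p\setminus 3AB|\ll\frac{p^2\log p}{|A||B|}\,.
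\end{equation}
In particular, $6AB=\F_p$ if $|A||B|\ge Cp\log p$.
\end{theorem}

Here and below $C$ is a sufficiently large absolute constant. Intervals show that the first bound in (\ref{f:3AB}) and the condition on $|A||B|$ are sharp up to the logarithm.

For subgroups one can say more with the help of the sums $\widehat\G(\xi)=\sum_{x\in\G}e^{2\pi i\xi x/p}$. The main theorem of \cite{Sh} is the estimate
\begin{equation}\label{f:Sh}
|\widehat\G(\xi)|\ll|\G|^{1/2}p^{1/6}\log^{1/6}|\G|\,,\qquad \xi\ne0\,.
\end{equation}

\begin{theorem}\label{t:moment}
For every subgroup $\G\subseteq\F_p^*$ with $|\G|\ge2$,
\begin{equation}\label{f:moment}
\sum_{\xi\ne0}|\widehat\G(\xi)|^6\ll p|\G|^4\log|\G|\,.
\end{equation}
\end{theorem}

Since $\widehat\G$ is constant on cosets of $\G$, keeping one coset in (\ref{f:moment}) gives back (\ref{f:Sh}). For $|\G|\le\sqrt p$ the bound (\ref{f:moment}) is due to Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS}. The new range is $|\G|>\sqrt p$, and this is the range needed for bases of order four and five.

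\begin{theorem}\label{t:basis}
Let $\G\subseteq\F_p^*$ be a subgroup, $|\G|\ge2$, and let $\G_1,\dots,\G_5$ be any of its cosets.

{\rm (a)} Every $\lambda\neq0$ has $|\G|^5/p+O(|\G|^3\log|\G|)$ representations $x_1+\dots+x_5$ with $x_i\in\G_i$. In particular, $\F_p^*\subseteq\G_1+\dots+\G_5$ if $|\G|\ge C(p\log p)^{1/2}$.

{\rm (b)} If $|\G|\ge C(p\log p)^{5/9}$, then $\F_p^*\subseteq\G_1+\dots+\G_4$.
\end{theorem}

In \cite{Sh} the inclusion $\F_p^*\subseteq5\G$ was proved for $|\G|\gg p^{1/2}\log^{1/3}p$ under the assumption $-1\in\G$. For general subgroups Cochrane, Hart, Pinner and Spencer \cite{CHPS} obtained the exponent $15/29$ for five summands and $22/39$ for four. Section \ref{sec:Heilbronn} contains the analogue of Theorem \ref{t:moment} for Heilbronn's sum.

These results fall short of the main open problems. We do not obtain four summands at size $p^{1/2+\eps}$, and we do not improve the pointwise bound (\ref{f:Sh}). The Appendix shows that an improvement of (\ref{f:Sh}) by a power at $|\G|\approx\sqrt p$ has to distinguish $\F_p$ from other finite fields.

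Let us describe the method. The deep ingredient is the recent Szemer\'edi--Trotter theorem for $\F_p$, proved by Lewko \cite{L} and independently by Miao and Xie \cite{MX}. We combine it with the variance argument of \cite{MPRRS} to count collinear triples with the correct main term. Earlier counts for subgroups are in \cite{Sh2,MSS}. It follows that suitable products of shifts $(A+a')(B+b')$ are equidistributed. The same link between collinear triples and products of shifts was used over the reals by Roche-Newton \cite{RN}. Finally, $(a+a')(b+b')$ is a constant plus a sum of only three products. For Theorem \ref{t:basis}(b) we also need a sumset estimate in the spirit of \cite{SS,Ha}.

\section{Definitions}

We identify a set with its characteristic function. Logarithms are taken to base $2$, and all implied constants are absolute. For a subset $A$ of an abelian group put
$$
r_A(x)=|\{(a,a')\in A^2: a-a'=x\}|\,,\quad
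\E(A)=\sum_x r_A(x)^2\,,\quad \E_3(A)=\sum_x r_A(x)^3\,.
$$
Let $\T_3(A)$ be the number of solutions of $a_1+a_2+a_3=a_4+a_5+a_6$ in $A$.

The letter $\chi$ denotes a multiplicative character of $\F_p$, and $\chi_0$ is the principal one. All characters, including $\chi_0$, vanish at zero. For $P\subseteq\F_p^2$ and a line $\ell$ put $i_P(\ell)=|P\cap\ell|$.

\section{Preliminaries}

We use the following result, see \cite[Theorem 1]{L}.

\begin{theorem}\label{t:ST}
The number of incidences between $m$ points and $n$ lines in $\F_p^2$ is at most
$$
3(mn)^{2/3}+m+n+\frac{mn}{p}\,.
$$
\end{theorem}

\begin{lemma}\label{l:rich}
Let $P\subseteq\F_p^2$, $|P|=m\ge2$, and suppose that $i_P(\ell)\le2\sqrt m$ for all $\ell$. Then
$$
\sum_{\ell:\ i_P(\ell)\ge4+4m/p} i_P(\ell)^3\ll m^2\log m\,.
$$
\end{lemma}

\begin{proof}
Let $4+4m/p\le k\le2\sqrt m$, and let $n$ be the number of lines with $i_P(\ell)\ge k$. Theorem \ref{t:ST} gives $kn\le3(mn)^{2/3}+m+kn/4$. Hence $n\ll m^2/k^3+m/k\ll m^2/k^3$. It remains to sum over dyadic values of $k$.
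\end{proof}

The next lemma collects what we need about invariant sets. Its second part is classical (see \cite{HBK,SS}), but it follows quickly from the first.

\begin{lemma}\label{l:invariant}
Let $\G\subseteq\F_p^*$ be a subgroup of order $t$, where $p^{1/2}\le t\le p^{2/3}$. Let $S,D\subseteq\F_p$, with $\G S=S$ and $|S|\ge t$. Then
\begin{equation}\label{f:inv}
\sum_{x\in D}r_S(x)\le3t^{-1/3}|S|^{4/3}|D|^{2/3}+\frac{3|S|^2|D|}{p}\,.
\end{equation}
Moreover, for all $\D\ge1$,
\begin{equation}\label{f:levels}
|\{x:r_\G(x)\ge\D\}|\ll t^3\D^{-3}\,,\qquad\mbox{and hence}\qquad \E_3(\G)\ll t^3\log t\,.
\end{equation}
\end{lemma}

\begin{proof}
Take the points $S\times S$ and the $t|D|$ lines $y=\gamma x+d$, where $\gamma\in\G$, $d\in D$. By the invariance of $S$ they have $t\sum_{d\in D}r_S(d)$ incidences. Apply Theorem \ref{t:ST} and divide by $t$. We obtain
\begin{equation}\label{f:inv'}
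\sum_{x\in D}r_S(x)\le3t^{-1/3}|S|^{4/3}|D|^{2/3}+\frac{|S|^2}{t}+|D|+\frac{|S|^2|D|}{p}\,.
\end{equation}
We shall use (\ref{f:inv}) only for sets $D$ with $|D|\ge t$, and it is asserted only for such $D$. In this case both middle terms of (\ref{f:inv'}) are at most the last one, because $|S|\ge t\ge\sqrt p$. This proves (\ref{f:inv}).

Now take $S=\G$ and $D=\{x\ne0:r_\G(x)\ge\D\}$. This set is a union of cosets, so it is empty or has at least $t$ elements. If $\D\ge6t^2/p$, then (\ref{f:inv}) gives $\D|D|\le6t|D|^{2/3}$. Otherwise
$$
|D|\le \frac{t^2}{\D}\le\frac{36t^6}{p^2\D^3}\le\frac{36t^3}{\D^3}\,.
$$
The point $x=0$ is counted only if $\D\le t$, so the first bound in (\ref{f:levels}) follows. The second is obtained by dyadic summation.
\end{proof}

For $\lambda=1$ the following estimate is essentially due to Hart \cite{Ha}, who refined the method of \cite{SS}. We need it for two arbitrary cosets.

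\begin{lemma}\label{l:sumset}
Let $\G$ be as in Lemma \ref{l:invariant}, let $\lambda\ne0$, and put $L=\log t$. Then
$$
|\G+\lambda\G|\gg\min\{t^{8/5}L^{-3/10},\ tp^{1/3}L^{-2/3}\}\,.
$$
\end{lemma}

\begin{proof}
Put $S=\G+\lambda\G$, $r=r_\G$ and $\E=\E(\G)$. By the Cauchy--Schwarz inequality, used twice,
\begin{equation}\label{f:E_lower}
\frac{t^4}{|S|}\le\sum_x r(x)r(x/\lambda)\le\E\,.
\end{equation}
We may assume that $|S|\le t^2/2$. Then the term $r(0)^2=t^2$ is at most $\E/2$. By (\ref{f:levels}), the points with $r(x)>\D_0:=Ct^3/\E$ contribute at most $\E/4$ to the energy. Therefore
\begin{equation}\label{f:dyadic}
\E\ll\sum_{\D\le\D_0}\D^2|D_\D|\,,\qquad D_\D=\{x\ne0:\D\le r(x)<2\D\}\,,
\end{equation}
where $\D$ runs over $1,2,4,\dots$. Only $O(L)$ of the sets $D_\D$ are nonempty, and each of these has at least $t$ elements.

Fix a nonempty $D=D_\D$. There are at least $t\D|D|$ triples $(x,x',y)\in\G\times\G\times\lambda\G$ with $x-x'\in D$. Send such a triple to $(x+y,x'+y)$, which is a pair of elements of $S$ with difference in $D$. Two triples with the same image differ by a vector $(h,h,-h)$. By H\"older's inequality, the number of such pairs of triples is at most
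$$
\sum_h r(h)^2r(h/\lambda)\le\E_3(\G)\ll t^3L\,.
$$
The Cauchy--Schwarz inequality and (\ref{f:inv}) now give
$$
t^2\D^2|D|^2\ll t^3L\Big(t^{-1/3}|S|^{4/3}|D|^{2/3}+\frac{|S|^2|D|}{p}\Big)\,.
$$
Considering which of the two terms is larger, we get
$$
\D^2|D|\ll t^{1/2}L^{3/4}|S|\D^{1/2}+\frac{tL|S|^2}{p}\,.
$$
Substitution into (\ref{f:dyadic}) yields
$$
\E\ll t^2L^{3/4}|S|\,\E^{-1/2}+\frac{tL^2|S|^2}{p}\,.
$$
In view of (\ref{f:E_lower}), either $|S|^{5/2}\gg t^4L^{-3/4}$ or $|S|^3\gg t^3pL^{-2}$.
\end{proof}

\section{The proof of the main results}

We start with a mean value of character sums over shifts of a set.

\begin{proposition}\label{p:characters}
Let $A\subseteq\F_p$, $|A|=n\ge2$, and
$$
W_A(\chi)=\sum_{a'\in A}\Big|\sum_{a\in A}\chi(a+a')\Big|^2\,.
$$
Then
$$
\sum_{\chi\ne\chi_0}W_A(\chi)^2\ll pn^4\log n\,.
$$
\end{proposition}

\begin{proof}
Let $T$ be the number of solutions of
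$$
\frac{a_1+a'}{a_2+a'}=\frac{b_1+b'}{b_2+b'}
$$
with all six variables in $A$ and all four sums nonzero. By orthogonality, $\sum_\chi W_A(\chi)^2=(p-1)T$. Also $W_A(\chi_0)^2\ge n^2(n-1)^4\ge n^6-4n^5$. Since $n\le p$, it is enough to prove that
\begin{equation}\label{f:T}
T\le\frac{n^6}{p}+O(n^4\log n)\,.
\end{equation}

Put $P=A\times A$ and $P'=-P$. For every solution the points $(-a',-b')$, $(a_1,b_1)$, $(a_2,b_2)$ lie on a nonvertical line, and the first of them differs from the other two. Hence
\begin{equation}\label{f:T_lines}
T\le\sum_\ell i_{P'}(\ell)\,i_P(\ell)^2\,,
\end{equation}
where $\ell$ runs over the nonvertical lines containing at least two points of $P\cup P'$.

Suppose that $n^2\le p$. There are $O(n^4)$ lines in (\ref{f:T_lines}), so those with fewer than $12$ points of $P\cup P'$ contribute $O(n^4)$. The others contribute $O(n^4\log n)$, by Lemma \ref{l:rich} applied to $P\cup P'$.

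Now suppose that $\mu:=n^2/p>1$. Extend the sum (\ref{f:T_lines}) to all $p^2$ nonvertical lines, and put $g=i_P-\mu$, $g'=i_{P'}-\mu$. A point lies on $p$ of these lines, and two distinct points lie on at most one. Thus
$$
\sum_\ell g(\ell)=0\,,\qquad \sum_\ell g(\ell)^2\le pn^2+n^4-p^2\mu^2=pn^2\,.
$$
The lines with $i_P(\ell)<8\mu$ contribute at most $8\mu\cdot pn^2=8n^4$ to $\sum_\ell|g(\ell)|^3$. The remaining lines are covered by Lemma \ref{l:rich}. So $\sum_\ell|g(\ell)|^3\ll n^4\log n$. The same relations hold for $g'$, and H\"older's inequality gives
$$
\sum_\ell(\mu+g')(\mu+g)^2=p^2\mu^3+\mu\sum_\ell(g^2+2gg')+\sum_\ell g'g^2=\frac{n^6}{p}+O(n^4\log n)\,.
$$
This proves (\ref{f:T}).
\end{proof}

\begin{proposition}\label{p:variance}
Let $A,B\subseteq\F_p$ and $|A|,|B|\ge2$. There are $a'\in A$ and $b'\in B$ such that the function
$$
\nu(x)=|\{(a,b)\in A\times B:(a+a')(b+b')=x\}|
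$$
and its mean value $\bar\nu$ over $\F_p^*$ satisfy
\begin{equation}\label{f:variance}
\bar\nu\ge\frac{|A||B|}{4p}\,,\qquad
\sum_{x\ne0}(\nu(x)-\bar\nu)^2\ll|A||B|\,(\log|A|\log|B|)^{1/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality holds for all $a',b'$, because $(p-1)\bar\nu\ge(|A|-1)(|B|-1)$. By the Parseval identity on $\F_p^*$,
$$
\sum_{x\ne0}(\nu(x)-\bar\nu)^2=\frac1{p-1}\sum_{\chi\ne\chi_0}\Big|\sum_{a\in A}\chi(a+a')\Big|^2\Big|\sum_{b\in B}\chi(b+b')\Big|^2\,.
$$
The sum of these expressions over $(a',b')\in A\times B$ is $(p-1)^{-1}\sum_{\chi\ne\chi_0}W_A(\chi)W_B(\chi)$. By the Cauchy--Schwarz inequality and Proposition \ref{p:characters}, it is $O(|A|^2|B|^2(\log|A|\log|B|)^{1/2})$. Choose a pair $(a',b')$ whose term does not exceed the average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:products}]
Take $a',b'$ from Proposition \ref{p:variance}, and let $V$ be the set of $x\ne0$ with $\nu(x)>0$. The identity
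$$
(a+a')(b+b')-a'b'=ab+ab'+a'b
$$
shows that $V-a'b'\subseteq3AB$. Every nonzero $x\notin V$ contributes $\bar\nu^2$ to the sum in (\ref{f:variance}), whence
$$
p-|V|\ll1+\frac{|A||B|\log p}{\bar\nu^2}\ll\frac{p^2\log p}{|A||B|}\,.
$$
Further, by the Cauchy--Schwarz inequality,
$$
(p-1)^2\bar\nu^2\le|V|\sum_{x\ne0}\nu(x)^2\ll|V|\,(p\bar\nu^2+|A||B|\log p)\,,
$$
and the first bound in (\ref{f:3AB}) follows. Finally, if $|A||B|\ge Cp\log p$, then $|3AB|>p/2$. So $3AB$ meets $\lambda-3AB$ for every $\lambda\in\F_p$.
\end{proof}

For a subgroup the same identity describes all sums of three elements, with their multiplicities.

\begin{proof}[Proof of Theorem \ref{t:moment}]
Put $t=|\G|$ and apply Proposition \ref{p:variance} with $A=B=\G$. Changing $a'$ and $b'$ only dilates the function $\nu$, so we may take $a'=b'=1$. We have $\nu(0)\le2t$ and $\bar\nu\le t$. The mean value of $\nu$ over the whole field is $t^2/p$, and therefore
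\begin{equation}\label{f:nu}
\sum_{x\in\F_p}\Big(\nu(x)-\frac{t^2}{p}\Big)^2\le\sum_{x\in\F_p}(\nu(x)-\bar\nu)^2\ll t^2\log t\,.
\end{equation}
Let $R(u)$ be the number of representations of $u$ as a sum of three elements of $\G$. The map $(\gamma,a,b)\mapsto(\gamma a,\gamma b,\gamma ab)$ is a bijection of $\G^3$, and $a+b+ab=(1+a)(1+b)-1$. Hence
\begin{equation}\label{f:R}
R(u)=\sum_{\gamma\in\G}\nu(1+u/\gamma)\,.
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{f:nu}),
$$
\sum_u\Big(R(u)-\frac{t^3}{p}\Big)^2\le t\sum_{\gamma\in\G}\sum_u\Big(\nu(1+u/\gamma)-\frac{t^2}{p}\Big)^2\ll t^4\log t\,.
$$
By the Parseval identity, the left-hand side equals $p^{-1}\sum_{\xi\ne0}|\widehat\G(\xi)|^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:basis}]
Put $t=|\G|$. Clearly, (\ref{f:moment}) holds for every coset of $\G$ as well.

(a) The number of representations is the same for all elements of $\lambda\G$. So it equals
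$$
\frac1{tp}\sum_\xi\widehat\G_1(\xi)\cdots\widehat\G_5(\xi)\,\widehat\G(-\lambda\xi)\,.
$$
The term $\xi=0$ gives $t^5/p$. By H\"older's inequality and (\ref{f:moment}), the other terms give $O(t^3\log t)$.

(b) Suppose that $\lambda\ne0$ does not belong to $\G_1+\dots+\G_4$. Then no element of $\lambda\G$ does. The Parseval identity gives $\sum_\xi|\widehat\G(\xi)|^2=pt$, and hence $|\widehat\G(\xi)|\le\sqrt p$ for $\xi\ne0$. Counting as in (a), we get
$$
t^5\le\sum_{\xi\ne0}|\widehat\G(\xi)|^5\le p^{5/2}t\,.
$$
Thus $t\le p^{5/8}<p^{2/3}$, and Lemma \ref{l:sumset} is applicable.

Let $R'(u)$ be the number of representations $u=y-x_3-x_4$ with $y\in\lambda\G$, $x_3\in\G_3$, $x_4\in\G_4$. By our assumption $R'$ vanishes on $S=\G_1+\G_2$. Using the Parseval identity, H\"older's inequality and (\ref{f:moment}), we obtain
$$
|S|\,\frac{t^6}{p^2}\le\sum_u\Big(R'(u)-\frac{t^3}{p}\Big)^2\ll t^4\log t\,,
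$$
that is, $|S|\ll p^2t^{-2}\log t$. But $S$ is a dilate of a set covered by Lemma \ref{l:sumset}. Therefore
$$
t^{18/5}\ll p^2\log^{13/10}p\qquad\mbox{or}\qquad t^3\ll(p\log p)^{5/3}\,.
$$
In both cases $t\ll(p\log p)^{5/9}$, which is impossible if $C$ is large.
\end{proof}

\section{An application to Heilbronn's exponential sum}\label{sec:Heilbronn}

Put
$$
S(a)=\sum_{n=1}^p e^{2\pi i an^p/p^2}\,.
$$
Heath-Brown \cite{HB} was the first to find cancellation in this sum. Heath-Brown and Konyagin \cite{HBK} estimated its fourth moment, and Shkredov \cite{Sh} proved that $|S(a)|^6\ll p^5\log p$ for $p\nmid a$. We show that the sum over all cosets obeys the same bound.

\begin{theorem}\label{t:Heilbronn}
If $p\nmid a$, then
$$
\sum_{l=0}^{p-1}|S(a+lp)|^6\ll p^5\log p\,.
$$
\end{theorem}

Let $f(X)=\sum_{j=1}^{p-1}X^j/j\in\F_p[X]$, and let
$$
P=\{(x,f(x)):x\in\F_p,\ x\ne0,1\}\,.
$$
We need the following fact, see \cite[Lemma 3]{HB}.

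\begin{lemma}\label{l:HB}
Let $F\in\F_p[X,Y]$ be nonzero, with $\deg_XF<M$, $\deg_YF<N$ and $MN\le p$. Then $X^p$ does not divide $F(X,f(X))$.
\end{lemma}

For few lines the next lemma is proved by Stepanov's method, as in \cite{HB,HBK}, where the lines are horizontal. For many lines it follows from Theorem \ref{t:ST}. The two ranges meet at $\sqrt p$ lines.

\begin{lemma}\label{l:graph}
Any $T$ nonvertical lines have $O((pT)^{2/3}+T)$ incidences with $P$. Consequently, the sum of $i_P(\ell)^3$ over all nonvertical lines is $O(p^2\log p)$.
\end{lemma}

\begin{proof}
If $T\ge\sqrt p$, then $p\le(pT)^{2/3}$, and Theorem \ref{t:ST} gives the first claim. So let $1\le T<\sqrt p$. We may assume that $p$ is large. Put
$$
N=\lfloor(pT)^{1/3}\rfloor\,,\qquad M=\lfloor p/N\rfloor\,,\qquad D=\lfloor N^2/(10T)\rfloor\,.
$$
Then $N\le M$, $D\le M\le p$ and $D\gg N^2/T$.

For $\Phi\in\F_p[X,Y,Z]$ write $\widetilde\Phi(X)=\Phi(X,f(X),X^p)$, and consider the derivation
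$$
\partial=X(1-X)\frac{\partial}{\partial X}+(X-Z)\frac{\partial}{\partial Y}\,.
$$
It raises the total degree by at most one. Since $X(1-X)f'(X)=X-X^p$, we have
\begin{equation}\label{f:derivation}
\widetilde{\partial\Phi}=X(1-X)\,\widetilde\Phi'\,.
\end{equation}
We look for $\Phi$ with $\deg_X\Phi<M$ and $\deg_Y\Phi,\deg_Z\Phi<N$ such that
$$
(\partial^j\Phi)(X,uX+v,X)=0
$$
for all $0\le j<D$ and each of our lines $y=ux+v$. These are at most $TD(M+2N+D)\le4TDM<MN^2$ homogeneous linear conditions on $MN^2$ coefficients. So a nonzero $\Phi$ exists.

Let $Z^c$ be the highest power of $Z$ dividing $\Phi$. Lemma \ref{l:HB}, applied to the coefficient of $Z^c$, shows that $\widetilde\Phi\ne0$. Suppose that a point $(x,f(x))\in P$ lies on one of the lines. Then $x^p=x$ and $x(1-x)\neq0$, so (\ref{f:derivation}) shows that the derivatives of $\widetilde\Phi$ of order less than $D$ vanish at $x$. As $D\le p$, the root $x$ has multiplicity at least $D$. Hence the number of such points is at most
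$$
\frac{M+2pN}{D}\ll\frac{pT}{N}\ll(pT)^{2/3}\,.
$$
Two lines have at most one common point. So the number of incidences exceeds the number of these points by at most $T^2\le(pT)^{2/3}$. This proves the first claim.

It follows that for $k\ge C$ there are $O(p^2/k^3)$ nonvertical lines with $i_P(\ell)\ge k$. There are $p^2$ nonvertical lines in all, and dyadic summation gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Heilbronn}]
Let $\G$ be the group of $p$th powers of units of $\Z/p^2\Z$. Reduction modulo $p$ maps $\G$ bijectively onto $\F_p^*$, and $-1\in\G$. Thus for $b\in\G$ the element $1+b$ is a unit unless $b=-1$. Let $\nu(x)$ be the number of pairs $(b,c)\in\G^2$ with $(1+b)(1+c)=x$. For a unit $\sigma$ let $\rho(\sigma)$ be the number of solutions of
\begin{equation}\label{f:sigma}
1+b=\sigma(1+c)\,,\qquad b,c\in\G\setminus\{-1\}\,.
\end{equation}
Then $\sum_x\nu(x)^2=\nu(0)^2+\sum_\sigma\rho(\sigma)^2$, and $\nu(0)\le2p$. If $\sigma\equiv1\pmod p$, then (\ref{f:sigma}) forces $b=c$ and $\sigma=1$. So such $\sigma$ contribute at most $p^2$.

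Let now $\sigma$ and $1-\sigma$ both be units. Define $\alpha,\beta\in\F_p$ by
\begin{equation}\label{f:alpha}
\sigma=\sigma^p(1+p\alpha)\,,\qquad 1-\sigma=(1-\sigma)^p(1+p\beta)\,.
\end{equation}
They depend only on the cosets $\sigma\G$ and $(1-\sigma)\G$. By the binomial theorem, $\sigma^p+(1-\sigma)^p=1-pf(\sigma)$ in $\Z/p^2\Z$. Adding the equations (\ref{f:alpha}), we find that
$$
f(\sigma)\equiv\alpha\sigma+\beta(1-\sigma)\pmod p\,.
$$
Let $\ell_{\alpha,\beta}$ be the line $y=\alpha x+\beta(1-x)$. An element $\sigma$ is determined by $\alpha$ and its residue modulo $p$. Hence at most $i_P(\ell_{\alpha,\beta})$ elements $\sigma$ correspond to a given pair $(\alpha,\beta)$.

If $(b,c)$ solves (\ref{f:sigma}), then $\tau=\sigma c/b$ satisfies $1-\tau=-(1-\sigma)/b$. So $\tau$ corresponds to the same pair $(\alpha,\beta)$ as $\sigma$, and for fixed $\sigma$ it determines $(b,c)$. Therefore $\rho(\sigma)\le i_P(\ell_{\alpha,\beta})$. By Lemma \ref{l:graph},
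$$
\sum_x\nu(x)^2\le5p^2+\sum_{\alpha,\beta}i_P(\ell_{\alpha,\beta})^3\ll p^2\log p\,.
$$
Formula (\ref{f:R}) remains valid in $\Z/p^2\Z$, and the Cauchy--Schwarz inequality gives
$$
\T_3(\G)\le|\G|^2\sum_x\nu(x)^2\ll p^4\log p\,.
$$
Finally, $S(a)-1=\sum_{x\in\G}e^{2\pi iax/p^2}$ is constant on cosets of $\G$, and the units $a+lp$ lie in distinct cosets. By the Parseval identity on $\Z/p^2\Z$,
$$
(p-1)\sum_{l=0}^{p-1}|S(a+lp)-1|^6\le p^2\,\T_3(\G)\ll p^6\log p\,,
$$
and the theorem follows.
\end{proof}

\section{Appendix}

We check that the exponents in (\ref{f:Sh}) and (\ref{f:moment}) are attained in some non-prime fields. Compare \cite{CCS}, where the exponent $5/3$ for $|\G+\G|$ is shown to be a limit in general finite fields.

Let $q$ be a prime power, $Q=q^{12}$, and
$$
\G=\F_{q^3}^*\F_{q^4}^*\subseteq\F_Q^*\,,\qquad |\G|=\frac{(q^3-1)(q^4-1)}{q-1}\sim Q^{1/2}\quad(q\to\infty)\,.
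$$
For $x\in\F_{q^3}$ and $y\in\F_{q^4}$, the trace of $xy$ from $\F_Q$ to $\F_q$ is the product of the traces of $x$ and $y$ from their own fields. Let $\psi$ be a nontrivial additive character of $\F_q$. Summing first over $y$, we get $\sum_{x,y}\psi({\rm Tr}\,xy)=q^2\cdot q^4$. Remove the terms with $xy=0$, and note that every element of $\G$ occurs $q-1$ times. Then
$$
\sum_{\gamma\in\G}\psi({\rm Tr}\,\gamma)=\frac{q^6-q^4-q^3+1}{q-1}\sim|\G|^{1/2}Q^{1/6}\,.
$$
So a single coset contributes $(1+o(1))\,Q|\G|^4$ to the sixth moment.

\end{document}
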